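# Exact solutions of Regge's equations and their continuum limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every analytic Einstein metric in dimension four, of any signature, is locally the limit of exact solutions of the full nonlinear Regge equations, with error $O(h^2)$ in the mesh size $h$. No symmetry is assumed. We also show that the converse is false: exact vacuum solutions can converge uniformly, with error $O(h)$, to a metric that is not Einstein. This rate is sharp, since error $o(h)$ forces the limit to be Einstein. The proofs treat the vertices of the triangulation as the atoms of a crystal and adapt the atomistic-to-continuum method of Braun and Schmidt.

## 1. Introduction

Regge calculus [1] replaces a smooth metric by a piecewise flat one, and Einstein's equations by one nonlinear equation per edge. There are two basic questions about its relation to general relativity.

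* **(Q1)** Is a given Einstein metric a limit of exact solutions of Regge's equations?
* **(Q2)** Is every smooth limit of exact solutions an Einstein metric?

### Previous results

Cheeger, Müller and Schrader [2] proved that the Regge curvature of interpolants of a smooth metric converges as a measure. Gawlik and Neunteufel [3] studied the corresponding approximation of the Einstein tensor. These are consistency results and do not produce solutions.

Convergence theorems for the *linearized* equations are due to Barrett [4], Barrett and Williams [5] and, in dimension three, Christiansen [6]. Roček and Williams [7] found the linearized continuum limit on the hypercubic lattice.

For the nonlinear equations, the evidence comes from symmetric models and numerical experiments; see the survey [8]. Brewin [9] and Miller [10] examined the residuals of interpolated Einstein metrics, and Brewin found that individual residuals do not distinguish them from other metrics. Brewin and Gentle [11] nevertheless predicted second order convergence, on the basis of computations for the Kasner metric. Question (Q2) is stated as open in [12]. I know of no earlier theorem producing exact Regge solutions near a general Einstein metric.

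### Setting

Let $f_1,\dots,f_4$ be the standard basis of $\mathbb Z^4$ and let $f_0=-(f_1+\dots+f_4)$. The standard triangulation $\mathcal T$ of the hypercubic lattice has the simplices
$$\{n,\ n+f_{\pi(0)},\ \dots,\ n+f_{\pi(0)}+\dots+f_{\pi(3)}\},$$
where $n\in\mathbb Z^4$ and $\pi$ permutes $\{0,\dots,4\}$. It is invariant under point reflection in every vertex and edge midpoint. Up to sign there are fifteen edge vectors $e$: five $f_i$ and ten $f_i+f_j$. The edges $\pm f_0$ are the *long diagonals*.

We write an edge field as $v_{nn'}$, using endpoints, or as $v_e(m)$, using the midpoint $m$. It is *constant* if it depends only on $e$.

Give the edges of $h\mathcal T$ the squared lengths $h^2q$. The field $q$ determines triangle areas $A_t$, deficit angles $\delta_t$ and simplex volumes $V_T$. The rescaled Regge action is $S=\sum_tA_t\delta_t-h^2\Lambda\sum_TV_T$. By Schläfli's identity its critical point equations are
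$$F(q)-h^2\Lambda W(q)=0,\qquad F=\sum_t\delta_t\,\nabla_qA_t,\quad W=\sum_T\nabla_qV_T. \tag{1}$$
A *solution on* $\Omega\subset\mathbb R^4$ is a real field $q$ that satisfies (1) at every edge of $h\mathcal T$ whose star lies in $\Omega$.

Call a constant metric *regular* if all faces of $\mathcal T$ are nondegenerate for it. Every Riemannian metric is regular. A matrix $G=\operatorname{diag}(g_1,\dots,g_4)$ is regular exactly when no nonempty subset of the $g_i$ has sum zero. A Lorentzian example is $\operatorname{diag}(-\frac12,1,1,1)$.

In indefinite signature, $\delta_t$ is the rotation or boost parameter of the holonomy around $t$ [13]. To treat all signatures together, write this holonomy as $\exp(\kappa_t\star B_t)$. Here $B_t$ is the area bivector, and $\star$ and $V_T$ are formed with the possibly imaginary square root of the metric determinant. Then $F=\frac12\sum_t\kappa_t\nabla_q(A_t^2)$, and (1) is real up to a constant factor.

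These expressions are holomorphic near complex flat configurations with nondegenerate faces, and such configurations form a connected set. Holomorphic identities therefore need only be checked in the Riemannian case.

### New results

**Theorem 1.** *Let $g$ be a real analytic metric on a four-manifold with $\operatorname{Ric}=\Lambda g$. Let $p$ be any point and $G$ any regular diagonal matrix of the same signature. There is an analytic chart $\Omega=(-c,c)^4$ centred at $p$, with $g(0)=G$, such that for every small $h>0$ there is a solution $q^h$ on $\Omega$ with*
$$q^h_e(m)=g(hm)(e,e)+O(h^2),\qquad \delta_t=O(h^2),$$
*uniformly on $\Omega$.*

Riemannian Einstein metrics are always analytic [14], so all of them are covered.

**Theorem 2.** *Let $G$ be regular and diagonal, and let $\Lambda=0$. There are an analytic metric $g$ on a cube $\Omega=(-c,c)^4$, with $g(0)=G$, and solutions $q^h$ on $\Omega$ for all small $h$, such that uniformly*
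$$q^h_e(m)=g(hm)(e,e)+O(h),\qquad\delta_t=O(h),$$
*but*
$$\operatorname{Ric}^{ii}(0)=0,\qquad \operatorname{Ric}^{ij}(0)=\frac1{4\det G}\quad(i\ne j).$$
*In particular, $g$ is not Einstein for any cosmological constant.*

**Theorem 3.** *Let $g$ be a smooth, pointwise regular metric on an open set $\Omega$. If solutions $q^h$ satisfy $q^h_e(m)=g(hm)(e,e)+o(h)$ locally uniformly along a sequence $h\to0$, then $\operatorname{Ric}=\Lambda g$.*

Theorem 1 answers the local form of (Q1), with the rate predicted in [11]. Theorem 2 answers (Q2) negatively, even for uniformly nondegenerate meshes with deficit angles tending to zero. Theorem 3 is an elementary complement showing that the counterexample is sharp.

Theorem 1 is a local existence statement, and its chart is part of the construction. It makes no claim about closed manifolds or about the stability of Regge time evolution.

### Method

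Braun and Schmidt [15] construct exact equilibria of a crystal near a solution of continuum elasticity. They use three ingredients:

1. residual estimates improved by point reflection symmetry;
2. a lattice symbol whose long-wave limit is the acoustic tensor of the Cauchy–Born energy;
3. a quantitative implicit function theorem.

The obstacle to using this scheme for (1) is that moving a vertex is a gauge symmetry at flat metrics but not at curved ones [16]. Perturbation theory then imposes extra conditions on the vertex positions [17].

We treat these conditions as the force balance of a crystal. The known zero mode of the long diagonals [7] can be used to prestress this crystal, so that its acoustic tensor is nondegenerate whatever the curvature. A prestress of size $h^2$ gives Theorem 1. A prestress of size $h$ acts as trace-free matter, as in Burnett's high-frequency limits [18], and gives Theorem 2.

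There is no coercivity, so the inverse of the linearization has only an exponential bound. We compensate by making the residual exponentially small. This uses optimal truncation of a divergent series, as in [19], together with classical majorant norms and weighted duality estimates, as in [20].

## 2. The lattice at a flat metric

Call $q$ *flat* if $q_{nn'}=G'(X_n-X_{n'},X_n-X_{n'})$ for a constant metric $G'$ and points $X_n$. Then $F(q)=0$. The derivative $L_X=F'(q)$ is symmetric, has finite range, and annihilates the *flat variations*, which are those induced by moving the $X_n$. Moving one vertex also preserves total volume. Hence, for every vertex $o$ and every edge field $v$,
$$\sum_n(X_n-X_o)(L_Xv)_{on}=0,\qquad\sum_n(X_n-X_o)W_{on}=0. \tag{2}$$

We use the standard expansion of squared geodesic distance,
$$h^{-2}\operatorname{dist}^2(\exp hZ,\exp hZ')=g(Z-Z',Z-Z')-\tfrac{h^2}3R(Z,Z',Z,Z')+O(h^3). \tag{3}$$
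For a constant algebraic curvature tensor $R$, put $u^R_{nn'}=-\frac13R(n,n',n,n')$.

In the rest of this section $X=\mathrm{id}$, $G'$ is regular, $L=L_{\mathrm{id}}$ and $J=\sqrt{\det G'}$.

### Linearized deficits

Place the simplices around a triangle $t$ in flat space one after another. This shows that, modulo flat variations, any variation of the star of $t$ changes only one chosen edge of its link.

The derivative of a dihedral angle with respect to the squared length of the opposite edge is $A_t/(24V_T)=A_t/J$. Thus
$$\dot\delta_t(v)=-A_t\,s_t(v)/J, \tag{4}$$
where $s_t$ is the unique linear form on variations of the star that vanishes on flat variations and has coefficient one on the chosen edge. Flat variations have the form $(\zeta_n-\zeta_{n'})\cdot(n-n')$ with arbitrary covectors $\zeta_n$. Therefore $s_t$ does not depend on $G'$.

For a symmetric tensor field $\gamma$ and a family $r=(r_e)$ of fifteen functions, define
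$$(\iota\gamma)_e=\gamma(e,e),\qquad \Pi r=\sum_er_e\,e\otimes e.$$
These maps are transposes of each other. Write $\operatorname{Ein}$ for the Einstein tensor with raised indices, and $\operatorname{Ein}'$ for its linearization at the constant metric.

**Lemma 4.**

*(a) $L\iota\gamma=0$ for affine $\gamma$, $\Pi Lw=0$ for constant $w$, and $\Pi W=\frac J2G'^{-1}$.*

*(b) $Lu^R$ is constant and $\Pi Lu^R=-\frac J2\operatorname{Ein}(R)$. If $\gamma$ is a polynomial of degree at most two, then $\Pi L\iota\gamma=-\frac J2\operatorname{Ein}'(\gamma)$.*

*Proof.* Let $\bar\iota\gamma$ be the average of $\gamma(e,e)$ along each edge. If $\gamma$ is a Lie derivative of $G'$, then $\bar\iota\gamma$ is a flat variation. By Saint-Venant's theorem this holds whenever the linearized curvature of $\gamma$ vanishes. For affine $\gamma$ we also have $\bar\iota\gamma=\iota\gamma$, which proves the first claim of (a). The second follows from the symmetry of $L$. The third holds because the volume per cell is $J$.

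A quadratic $\gamma$ with linearized curvature $R$ differs by a Lie derivative from $\gamma_R=-\frac13R(x,\cdot,x,\cdot)$, and $\bar\iota\gamma_R=u^R$. Applying this to translates of $\gamma_R$ shows that $\dot\delta_t(u^R)$ is translation invariant.

By [2], if a smooth Riemannian metric is interpolated by its geodesic edge lengths on uniformly nondegenerate triangulations with mesh tending to zero, then $\sum A_t\delta_t$ converges as a measure to $\frac12\operatorname{Scal}\,d\mathrm{vol}$. Apply this on $h\mathcal T$ to a metric with value $G'$ and curvature $R$ at the origin. Comparing densities by means of (3) and (4) gives
$$\sum_{t\bmod\mathbb Z^4}s_t(u^R)A_t^2=-\tfrac12J^2\operatorname{Scal}_{G'}(R).$$
Differentiate with respect to $G'$ in a direction $B$, keeping $R$ fixed:
$$\langle\Pi Lu^R,B\rangle=-\frac1{2J}\sum_ts_t(u^R)\,\partial_B(A_t^2)=\frac1{4J}\partial_B(J^2\operatorname{Scal})=-\frac J2\langle\operatorname{Ein}(R),B\rangle .$$
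Finally, $\iota\gamma-\bar\iota\gamma$ is constant for quadratic $\gamma$, so (a) gives the last claim. ∎

### Proof of Theorem 3

Let $q^g$ be the squared geodesic edge lengths divided by $h^2$. For a fixed physical midpoint this is smooth and even in $h$. Hence $q^g_e(m)=g(hm)(e,e)+O(h^2)$, and $v=q^h-q^g=o(h)$. By (3),
$$F(q^g)=h^2Lu^R+O(h^3),$$
where $L$ and $R$ are evaluated at $hm$.

Let $B$ be a smooth symmetric tensor field of compact support, and put $b_e(m)=B(hm)(e,e)$. The function $F(q^{g+sB})$ is smooth in $(s,h)$ and vanishes to second order at $h=0$. Also $\partial_sq^{g+sB}=b+O(h^2)$. Hence $F'(q^g)b=O(h^2)$.

Pair (1) with $h^2b$, expand at $q^g$, and use the symmetry of $F'$. The sum has $O(h^{-4})$ terms, so Lemma 4 gives
$$0=-\frac12\int\langle\operatorname{Ein}+\Lambda g^{-1},B\rangle J\,dx+o(1)+O(\|v\|_\infty)+O(h^{-2}\|v\|_\infty^2).$$
All the errors tend to zero, and $B$ is arbitrary. ∎

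### The five internal modes

Identify $a\in\mathbb R^5$ with the constant edge field equal to $a_i$ on the edges $\pm f_i$ and zero elsewhere. Every constant edge field is uniquely of the form $a+\iota\gamma$.

To see this, suppose $\gamma$ vanishes on all $f_i+f_j$. Then $2\gamma_{ij}=-\gamma_{ii}-\gamma_{jj}$ for $i\ne j$, where $\gamma_{ij}=\gamma(f_i,f_j)$. The relation $\sum_j\gamma_{ij}=0$ gives $\gamma_{ii}=-\sum_j\gamma_{jj}$ for every $i$, so $\gamma=0$. A dimension count finishes the argument. Dually, $r$ is parametrized by $\Pi r$ and $r^s=(r_{f_i})_{i=0}^4$.

**Lemma 5.** *Put $\sigma_i=2a_i-\sum_ja_j$ and $p_{ij}=-G'(f_i,f_j)$. Then*
$$Q_{G'}(a):=\sum_ia_i(La)_{f_i}=-\frac1{8J}\sum_{0\le i<j\le4}p_{ij}(\sigma_i+\sigma_j)^2. \tag{5}$$

*Proof.* Modulo translation, there are two triangles for each partition of $\{0,\dots,4\}$ into three blocks. Their edge vectors are the block sums of the $f_i$, and they are point reflections of each other.

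For type $(ij|kl|m)$, take the vertices $0$, $x=f_i+f_j$ and $x'=x+f_k+f_l$. The signed measures
$$\mu=[f_i]+[f_j]-[0]-[x],\qquad\nu=[x+f_k]+[x+f_l]-[x]-[x']$$
annihilate affine functions. Hence $s_t(v)=\sum\mu_n\nu_{n'}v_{nn'}$, with $v_{nn}=0$. This gives $s_t(a)=\sigma_m$.

For type $(ijk|l|m)$, one side of $t$ is the main diagonal of the cube spanned by $f_i,f_j,f_k$. The link is the hexagon formed by the other six vertices of this cube. Give weight $2$ to the main diagonal, $-1$ to the six face diagonals in $\mathcal T$, and $1$ to the hexagon edges. The weighted edge vectors sum to zero at each vertex, so these weights define $s_t$. Thus $s_t(a)=2(a_i+a_j+a_k)=-\sigma_l-\sigma_m$.

By (4), $Q=-\frac1{2J}\sum_ts_t(a)\,\partial_a(A_t^2)$. For blocks $I,I',I''$, the derivative of $A_t^2$ with respect to the squared side $I''$ is $\frac14\sum_{i\in I,j\in I'}p_{ij}$.

We compute the coefficient of $p_{01}$. For each $m\in\{2,3,4\}$, four partitions have $0\in I$, $1\in I'$ and $I''=\{m\}$. Their values of $s_t(a)$ add up to
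$$2\sigma_m-(\sigma_0+\sigma_m)-(\sigma_1+\sigma_m)=-(\sigma_0+\sigma_1).$$
The coefficient of $p_{01}$ in $\sum_ts_t\,\partial_a(A_t^2)$ is therefore
$$-\tfrac12(\sigma_0+\sigma_1)(a_2+a_3+a_4)=\tfrac14(\sigma_0+\sigma_1)^2.$$
The other coefficients follow by symmetry. ∎

At a diagonal $G$ we have $p_{0j}=g_j$, and the other $p_{ij}$ with $i\neq j$ vanish. The kernel of $Q_G$ is then spanned by the long diagonal mode $a_*=(1,0,0,0,0)$, for which $\sigma=(1,-1,-1,-1,-1)$. Together with Lemma 4(a), this gives $La_*=0$ at $G$. For general $G'$,
$$Q_{G'}(a_*)=\frac1{2J}\sum_{1\le i<j\le4}G'_{ij}. \tag{6}$$

## 3. The vertices as atoms

We prove Theorems 1 and 2 together. Put $\theta=0$ for Theorem 1 and $\theta=1$ for Theorem 2, and let $\eta=h^{2-\theta}$. We introduce vertex positions $X_n\in\mathbb R^4$ and an edge field $w$.

For $\theta=0$, take analytic coordinates centred at $p$ with $g(0)=G$, and set
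$$q_{nn'}=h^{-2}\operatorname{dist}_g^2(hX_n,hX_{n'})+h^2w_{nn'}. \tag{7}$$
For $\theta=1$, introduce also a symmetric tensor field $\gamma$, and set
$$q_{nn'}=(G+h\gamma(m))(X_n-X_{n'},X_n-X_{n'})+hw_{nn'},\qquad m=\tfrac{n+n'}2. \tag{8}$$

Let $\mathcal D=\partial q/\partial X$, with transpose $\mathcal D^*$. Define the normalized residual $\mathcal E$ and the vertex force $\mathcal B$ by
$$\eta\,\mathcal E=F(q)-h^2\Lambda W(q),\qquad\eta\,\mathcal B=\mathcal D^*\mathcal E. \tag{9}$$
Thus $(\mathcal B,\mathcal E)$ is the gradient of $\eta^{-2}S$ with respect to $(X,w)$.

At a *site* $o$, meaning a vertex or an edge midpoint, these quantities depend on finitely many *local variables*.

* The *slow* variables are $(h,hX_n)$ for a vertex $n$ next to $o$ if $\theta=0$, and $(h,h\gamma(o))$ if $\theta=1$.
* The *fast* variables are the nearby differences $X_n-X_{n'}$, the nearby values of $w$ and, if $\theta=1$, the nearby differences $\gamma(m)-\gamma(o)$.

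We regard these as independent variables, also at $h=0$. A *homogeneous state* is one with $h=0$ whose fast variables come from an affine $X$, a constant $w$ and an affine $\gamma$.

For $\theta=0$, the transformation
$$(h,X_n,w(m))\longmapsto(-h,-X_{-n},w(-m)) \tag{10}$$
reflects $q$ and $\mathcal E$, and reflects $\mathcal B$ with a change of sign.

**Lemma 6.** *The functions $q$, $\mathcal E$, $\mathcal B$ and the coefficients of $\mathcal D$ are holomorphic in the local variables near every point where the slow variables vanish and $X_n-X_{n'}=n-n'$. At homogeneous states, $\Pi\mathcal E=0$ and $\mathcal B=0$.*

*Proof.* Let $\theta=0$ and let $o$ be a vertex. Put $Y=hX_o$ and $Z_n=h^{-1}\exp_Y^{-1}(hX_n)$. Then $Z_n$ is holomorphic in the local variables and equals $X_n-X_o$ at $h=0$. By (3), $q=q^Z+h^2(u+w)$, where $q^Z$ is flat and $u$ is holomorphic and independent of $w$. So $\mathcal E$ is holomorphic, and
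$$\mathcal E=L_Z(u+w)-\Lambda W(q^Z)+O(h^2). \tag{11}$$
The first variation formula gives exactly $\partial q_{on}/\partial X_o=-2g_Y(Z_n,\cdot)$. By (2), $\mathcal D^*\mathcal E$ is divisible by $h^2$, so $\mathcal B$ is holomorphic.

Expanding $F$ one order further shows that, at $h=0$,
$$\mathcal B=\partial_X\tfrac12\langle w,L_Xw\rangle+(\text{terms of degree at most one in }w). \tag{12}$$
Here we used the symmetry of the third derivatives of the action. Only finitely many terms of the pairing contribute to each component of the gradient.

At a homogeneous state, (11) and Lemma 4 give $\Pi\mathcal E=-\frac J2(\operatorname{Ein}+\Lambda G'^{-1})=0$, with the metric and curvature at $Y$ pulled back by $X$. The symmetry (10), centred at $o$, fixes the state and reverses $\mathcal B$. So $\mathcal B=0$.

Now let $\theta=1$. Absorb $h\gamma(o)$ into the flat metric, so that $\gamma(o)=0$. Then $q=q^X+hv$, where $q^X$ is flat and
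$$v_{nn'}=w_{nn'}+\gamma(m)(X_n-X_{n'},X_n-X_{n'}).$$
By (2), $F$ is divisible by $h$ and $\mathcal D^*F$ is divisible by $h^2$. At $h=0$,
$$\mathcal E=L_Xv,\qquad\mathcal B=\partial_X\tfrac12\langle v,L_Xv\rangle. \tag{13}$$
At a homogeneous state, Lemma 4(a) gives $\Pi\mathcal E=0$.

To compute $\mathcal B$ there, change coordinates so that the state has $X=\mathrm{id}$, and consider $X=\mathrm{id}+\xi$. Since $\gamma$ is affine, the field
$$\gamma\big(\tfrac{X_n+X_{n'}}2\big)(X_n-X_{n'},X_n-X_{n'})$$
is a flat variation at every $X$. It may therefore be subtracted from $v$ in (13). What remains is
$$w_{nn'}-(\partial_{(\xi_n+\xi_{n'})/2}\gamma)(X_n-X_{n'},X_n-X_{n'}).$$
At $\xi=0$ we obtain $\mathcal B=\partial_X\frac12\langle w,L_Xw\rangle-\langle\Pi Lw,\partial\gamma\rangle$. The first term vanishes by point reflection, and the second by Lemma 4(a). ∎

## 4. The acoustic tensor

Take a *base point* with slow variables zero, $X=\mathrm{id}$, $\gamma=0$ and $w=w^0$ constant, at which $\mathcal E=0$. Lemma 7 will provide one. From now on, $L$ and $J$ refer to $G$.

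Let $P$ be the linearization of $(\mathcal B,\mathcal E)$ in $(X,w)$ at the base point, with the slow variables frozen. It is a difference operator with constant coefficients. It is symmetric, because it is the limit as $h\to0$ of Hessians of $\eta^{-2}S$. For $\theta=1$, (13) and $Lw^0=0$ show that varying $\gamma$ has the same linear effect as varying $w$ by $\iota\gamma$.

Let $D$ be $\mathcal D$ at the base point. On polynomials,
$$D^*r(n)=2\sum_eGe\,\big(r_e(n-\tfrac e2)-r_e(n+\tfrac e2)\big)=-2G\operatorname{div}\Pi r+(\text{derivatives of order}\ge3). \tag{14}$$
We write $D^*(b,r)=D^*r$. Differentiating (9) at the base point gives $D^*P=0$.

Write a variation of $(X,w)$ as $(\xi,a+\iota\gamma)$, and expand all shifts in powers of $\partial$. The blocks of $P$ begin at the following orders or higher:
$$\begin{array}{c|ccc}&\xi&a&\gamma\\\hline\mathcal B&2&1&3\\\mathcal E^s&1&0&2\\\Pi\mathcal E&3&2&2\end{array} \tag{15}$$
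Indeed, Lemma 6 shows that the first and last rows annihilate affine $\xi$ and constant $a$. Every row annihilates constant $\xi$. By point reflection, the $(\mathcal E,\xi)$ blocks contain only odd orders and the $(\mathcal E,w)$ blocks only even orders. Lemma 4(a) gives the $(\mathcal E,\gamma)$ entries. Finally, the $(\mathcal B,\gamma)$ block is the transpose of the $(\Pi\mathcal E,\xi)$ block.

By Lemma 4(b), the lower right block begins with $-\frac J2\operatorname{Ein}'$. Let $\mathsf A(\partial)$ be the $9\times9$ matrix formed by the terms of the displayed orders in the four upper left blocks. Its determinant is homogeneous of degree eight.

**Lemma 7.** *There is a base point with $\det\mathsf A\not\equiv0$. For $\theta=1$ one can take $w^0=a_*$.*

*Proof.* First let $\theta=1$ and $w^0=a_*$. Then $\mathcal E=La_*=0$.

The energy $\frac12\langle w,L_Xw\rangle$ is a sum of translates of one site energy. Its Cauchy–Born density, meaning its value per cell for affine $X$ and constant $w=a$, is $\frac12Q_{G'}(a)$, where $G'$ is the pullback of $G$ by $X$.

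In the symbol of the Hessian, the leading terms are obtained by replacing the differences of $e^{\pm k\cdot n}v$ by those of $\pm(k\cdot n)v$, and $e^{\pm k\cdot m}a$ by $a$. Up to the sign of its first four rows, $\mathsf A(k)$ is thus the Hessian at $(0,a_*)$ of
$$(v,a)\longmapsto\tfrac12Q_{G'}(a),\qquad X_n=n+(k\cdot n)v.$$

Take $k=(1,1,1,1)$ and put $v_j=G(v,f_j)$. For $1\le i<j\le4$,
$$p_{ij}=-v_i-v_j-\sum_lv_l^2/g_l,\qquad p_{0j}=g_j+O(|v|).$$
Write $\sigma_0=1+\mu$ and $\sigma_j=-\sigma_0+\tau_j$. The sum in (5) then has constant term zero, linear part $-12\sum v_j$, and quadratic part
$$\sum g_j\tau_j^2+8\sum v_j\tau_j-24\sum\frac{v_j^2}{g_j}+\Big(4\sum\tau_j-24\mu\Big)\sum v_j .$$
The variation of the factor $(\det G')^{-1/2}$ adds only a multiple of $\sum v_j$. Absorb all such multiples by replacing $\mu$ with $\mu'=\mu+{}$(a linear form in $v,\tau$). Completing squares gives
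$$\sum g_j\Big(\tau_j+\frac{4v_j}{g_j}\Big)^2-40\sum\frac1{g_j}\Big(v_j+\frac3{10}g_j\mu'\Big)^2+\frac{18}5\,\mu'^2\sum g_j .$$
This form is nondegenerate because $G$ is regular.

Now let $\theta=0$ and $w^0=a$. By Lemma 6 we only need to solve
$$\mathcal E^s=(La)^s+(Lu^R-\Lambda W)^s=0 .$$
The symmetric map $a\mapsto(La)^s$ has kernel $\mathbb Ra_*$. So it suffices to show that $Lu^R-\Lambda W$ vanishes on the long diagonals.

Every triangle containing a long diagonal is right-angled with that diagonal as hypotenuse, so its area is stationary with respect to that edge. Changing the long diagonal of a simplex changes only one off-diagonal pair of entries of its metric, so its volume is stationary too. Both terms therefore vanish.

We obtain a line of solutions $w^0=a^1+\lambda a_*$. By (11) and (12), the four blocks of $\mathsf A(k)$ have degrees at most $2,1,1,0$ in $\lambda$, and their leading coefficients form the matrix just computed. Hence the coefficient of $\lambda^8$ in $\det\mathsf A(1,1,1,1)$ is nonzero. Choose any real $\lambda$ that is not a root. ∎

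Fix this base point.

## 5. An approximate solution with exponentially small residual

### The linear problem on polynomials

For $\rho\in[1,\infty)^4$ and $K\ge1$, define a norm on polynomials in four variables by
$$|p|=\sum_lK^l\max_{|\alpha|=l}\rho^\alpha|\partial^\alpha p(0)| .$$
The derivative $\partial^\beta$ has norm at most $(K\rho)^{-\beta}$, and shifts are bounded. Let $I_j$ be integration in the $j$-th variable starting from zero. Then $I^\beta$ has norm at most $(K\rho)^\beta$.

Let $\Box=\sum g_j^{-1}\partial_j^2$, and let $\Box_j$ be $\Box$ with its $j$-th term omitted. Choose $\rho$ so that, in each of the homogeneous polynomials $\det\mathsf A$, $\Box$ and $\Box_j$, one term $|c_\beta|\rho^{-\beta}$ exceeds the sum of the others. For example, take $\rho_j=t^{s_j}$ with rationally independent $s_j>0$ and $t$ large.

If $\Delta$ is one of these operators, then $c_\beta^{-1}\Delta I^\beta$ is inverted by a Neumann series. Thus $\Delta$ has a right inverse $\Delta^{-1}$ that raises homogeneous degree by $\deg\Delta$ and has norm at most $CK^{\deg\Delta}$. The inverse $\Box_j^{-1}$ preserves independence of the $j$-th variable.

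Define spaces of polynomials by the following degree bounds, where a negative bound means that the component vanishes:
$$\begin{aligned}\mathcal U_N&=\{(\xi,a,\gamma):\ \deg\xi\le N+1,\ \deg a\le N,\ \deg\gamma\le N+\theta\},\\\mathcal V_N&=\{(b,r):\ \deg b\le N-1,\ \deg r^s\le N,\ \deg\Pi r\le N-2+\theta\}.\end{aligned}$$

**Lemma 8.** *For $K$ large, $P:\mathcal U_N\to\mathcal V_N\cap\ker D^*$ has a right inverse bounded independently of $N$.*

*Proof.* By (14) and (15), $P$ maps $\mathcal U_N$ into $\mathcal V_N$, and $D^*$ maps $\mathcal V_N$ to polynomials of degree at most $N-3+\theta$.

Measure a component with degree bound $N+j$ by $K^{-j}|\cdot|$. A derivative of order $l$ from such a component to one with bound $N+j'$ has norm $O(K^{j-j'-l})$. Keeping the terms with $l=j-j'$ gives, uniformly in $N$,
$$P=P^0+O(K^{-1}),\qquad D^*=D^0+O(K^{-1}),\qquad D^0P^0=0 .$$
Here
$$P^0=\begin{pmatrix}\mathsf A&0\\ \ast&-\frac J2\operatorname{Ein}'\end{pmatrix},\qquad D^0(b,r)=-2G\operatorname{div}\Pi r+(\text{a term in }r^s).$$
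The right inverses constructed next are homogeneous in each block. Their weighted norms are therefore bounded independently of $K$ and $N$.

The operator $D^0$ has a right inverse $\mathcal J$. Take $b=0$, $r^s=0$ and $\Pi r$ diagonal, and use $\operatorname{div}\operatorname{diag}(I_jv^j)=v$.

Next we construct a right inverse $\mathcal K$ of $P^0$ on $\ker D^0$. Solve the first nine equations with $(\operatorname{adj}\mathsf A)(\det\mathsf A)^{-1}$. Since $D^0P^0=0$, what remains is an equation $\operatorname{Ein}'(\gamma)=T$ with $\operatorname{div}T=0$. For the trace-reversed tensor $\bar\gamma$ with raised indices, it suffices to solve
$$\Box\bar\gamma=-2T,\qquad\operatorname{div}\bar\gamma=0.$$
Put $\bar\gamma_0=-2\Box^{-1}T$ and $v=\operatorname{div}\bar\gamma_0$. Then $\Box v=0$, so $\Box I_jv^j$ is independent of the $j$-th variable. The polynomial
$$\phi^j=I_jv^j-\Box_j^{-1}\Box I_jv^j\qquad(\text{no sum})$$
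satisfies $\Box\phi^j=0$ and $\partial_j\phi^j=v^j$. Hence $\bar\gamma=\bar\gamma_0-\operatorname{diag}(\phi^j)$ is a solution.

Finally, $P\mathcal K(1-\mathcal JD^0)$ maps $\mathcal V_N\cap\ker D^*$ to itself. On that space it equals $1+O(K^{-1})$, because $D^0=O(K^{-1})$ there. For large $K$ it is inverted by a Neumann series. ∎

Fix such a $K$.

### The formal series

Let $\mathfrak A$ be the algebra of formal series $f=\sum_{N\ge0}h^Np_N(n)$ with $\deg p_N\le N$. Let $\operatorname{top}f$ be the power series in $x$ whose part of degree $N$ is the degree $N$ part of $p_N(x)$. The map $\operatorname{top}$ is a ring homomorphism. It is unchanged by shifts in $n$ and sends $h$ to zero.

We look for
$$U=(\xi,a,\gamma)=\sum_{N\ge1}h^NU_N,\qquad U_N\in\mathcal U_N,\qquad X=\mathrm{id}+\xi .$$
For $\theta=0$, insert $w=w^0+a+\iota\gamma$ into (7), and require invariance under (10). This means that $\xi_N$ has parity $(-1)^{N+1}$, and that $a_N$ and $\gamma_N$ have parity $(-1)^N$. For $\theta=1$, insert $w=w^0+a$ and $\gamma$ into (8).

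As functions of the site, all local variables belong to $\mathfrak A$, and their constant terms are the base values. Under $\operatorname{top}$, differences become directional derivatives, so the local variables become a homogeneous state. Lemma 6 gives
$$\operatorname{top}\mathcal B=0,\qquad\operatorname{top}\Pi\mathcal E=0.$$
For $\theta=0$, the coefficient of $h^N$ in $\mathcal E$ also has parity $(-1)^N$, so $\Pi\mathcal E$ loses a second degree. In both cases, the coefficient of $h^N$ in $(\mathcal B,\mathcal E)$ lies in $\mathcal V_N$.

Suppose that $U^{<N}=\sum_{j<N}h^jU_j$ gives
$$(\mathcal B,\mathcal E)=h^NY_N+O(h^{N+1}).$$
This holds for $N=1$. The identity $\mathcal D^*\mathcal E=\eta\mathcal B$ implies $D^*Y_N=0$. By Lemma 8 we can choose $U_N$ with
$$PU_N=-Y_N,\qquad|U_N|\le C|Y_N| .$$
For $\theta=0$, keep only the part of $U_N$ with the required parity. This preserves the equation and the bound. Adding $h^NU_N$ cancels $Y_N$, so induction gives a formal solution.

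### Bounds and truncation

For $\varepsilon>0$ put $\|f\|=\sum_N\varepsilon^N|p_N|/N!$. Leibniz's rule and Vandermonde's identity give
$$|pp'|\le\binom{N+N'}N|p|\,|p'|\qquad(\deg p\le N,\ \deg p'\le N').$$
Hence $\|\cdot\|$ is submultiplicative.

Let $b_N=\sum_{j\le N}\varepsilon^j|U_j|/j!$. For $U^{<N}$, the slow variables have norm at most $C\varepsilon(1+b_{N-1})$. The fast variables are within $Cb_{N-1}$ of their base values.

The expression $(\mathcal B,\mathcal E)-PU$ is a convergent power series in these deviations. It has no constant term and no linear term in the fast variables alone. At $U^{<N}$, its coefficients of $h,\dots,h^N$ are $Y_1,\dots,Y_N$. Thus, as long as $\varepsilon$ and $b_{N-1}$ are small,
$$b_N\le C_1(\varepsilon+b_{N-1}^2).$$
For all sufficiently small $\varepsilon$, induction gives $b_N\le2C_1\varepsilon$ for every $N$. In particular, the formal series $q$ has finite norm.

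If $\|f\|<\infty$, then $\operatorname{top}f$ converges for $|x|_1\le\varepsilon$. Put $y=\operatorname{top}(hX)=x+O(|x|^2)$, and for $\theta=1$ put $\Gamma=\operatorname{top}(h\gamma)$. Then $\operatorname{top}q_e=\tilde g(e,e)$ for the analytic metric
$$\tilde g=y^*g\quad(\theta=0),\qquad\tilde g=(G+\Gamma)(\partial y\,\cdot,\partial y\,\cdot)\quad(\theta=1). \tag{16}$$

**Lemma 9.** *Let $M=\lfloor\varepsilon/(2h)\rfloor$, and let $q^{\rm app}$ be the edge field obtained from $U^{<M}$. For small $h$, at all sites with $|o|_1\le M$:*

*(a) the local variables are within $C\varepsilon$ of the base point, with $C$ independent of $\varepsilon$;*

*(b) $|\mathcal E|\le C2^{-M}$;*

*(c) $q^{\rm app}_e(o)=\tilde g(ho)(e,e)+O(\eta)$, and the deficit angles are $O(\eta)$.*

*Proof.* If $\deg p\le N\le M$, then $|p(o)|\le|p|M^N/N!$, because $M^l/l!$ is nondecreasing for $l\le M$. Keep $M$ fixed and replace $h$ by a complex number $\zeta$ with $|\zeta|\le\varepsilon/M$. The value at $(\zeta,o)$ of any series of order at most $M$ is then bounded by its norm. This proves (a) on the whole disc.

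Consequently $\mathcal E$ is bounded and holomorphic on the disc. It vanishes to order $M$ at zero, and $h\le\varepsilon/(2M)$. Schwarz's lemma gives (b).

Write the formal series as $q_e=\sum h^Np_N$. By Cauchy's estimates, $q^{\rm app}_e(o)$ differs from $\sum_{N<M}h^Np_N(o)$ by $O(2^{-M})$. Since $|ho|_1\le\varepsilon/2$, the part $p_{N,l}$ of degree $l$ satisfies
$$|h^Np_{N,l}(o)|\le\frac{\varepsilon^N|p_{N,l}|}{N!}\Big(\frac{Nh}\varepsilon\Big)^{N-l}2^{-l}.$$
Here $Nh/\varepsilon\le\frac12$. For $j=1,2$, the terms with $l\le N-j$ therefore sum to at most
$$\|q\|\,\sup_N\,(Nh/\varepsilon)^j2^{j-N}=O(h^j).$$
For $\theta=0$, parity excludes $l=N-1$. The terms with $l=N$ sum to $\tilde g(ho)(e,e)+O(2^{-M})$. This proves the first part of (c).

The proof of Lemma 6 shows that $q^{\rm app}$ is locally within $O(\eta)$ of a flat field. This bounds the deficits. ∎

## 6. Correction to an exact solution

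For a lattice field $f$ and $\omega\in\mathbb R^4$, put $\|f\|_\omega=\|e^{-\omega\cdot n}f\|_{\ell^2}$. Let $\chi w=(w_{f_1},\dots,w_{f_4})$ be the four axis components of an edge field.

**Lemma 10.** *There is $\omega$, with all $\omega_j\ne0$, such that every finitely supported $(\xi,w)$ satisfies*
$$\|(\xi,w)\|_\omega\le C\big(\|P(\xi,w)\|_\omega+\|\chi w\|_\omega\big).$$

*Proof.* Choose a non-null covector $k$ with $\det\mathsf A(k)\ne0$ and all $k_j\ne0$. Consider the symbol of $(P,\chi)$ at $\partial=sk$. Multiply its $\xi$ columns by $s^{-1}$, its $\mathcal B$ rows by $s^{-1}$ and its $\Pi\mathcal E$ rows by $s^{-2}$. By (15), the result has a limit as $s\to0$.

This limit is injective. Its first nine rows force $\xi=0$ and $a=0$. The equation $\operatorname{Ein}'(k)\gamma=0$ then gives $\gamma_{ij}=k_iv_j+k_jv_i$ for some $v$, since $k$ is non-null. Finally, $\chi w=0$ gives $k_jv_j=0$ for each $j$, so $\gamma=0$.

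The symbol is therefore injective for small $s\ne0$. Index each edge by one endpoint. The entries of the symbol then become Laurent polynomials in the four shifts $z_j$, and some maximal minor is a nonzero Laurent polynomial.

Choose a large generic $\omega$, so that one monomial of this minor dominates the sum of the others on the torus $|z_j|=e^{\omega_j}$. The symbol is uniformly injective on that torus. Plancherel's theorem gives the estimate. ∎

The remaining constants are chosen in the order $\varepsilon$, $c$, $h$, each sufficiently small. Let $\Omega_r$ be the set of sites with $|o|_\infty\le r$, and put $\ell=c/h$. We take $c\le\varepsilon/100$, so Lemma 9 applies on $\Omega_{5\ell}$. Let $H$ be the derivative of $F-h^2\Lambda W$ at $q^{\rm app}$. It is symmetric.

**Lemma 11.** *There is $C_2$, depending only on $\omega$, such that for small $h$*
$$\|v\|_{\ell^2}\le e^{C_2\ell}\|Hv\|_{\ell^2}$$
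*for every edge field $v$ supported in $\Omega_\ell$.*

*Proof.* By Lemma 9(a), the coefficients of the derivative of $(\mathcal B,\mathcal E)$ in $(X,w)$ at the approximate solution differ from those of $P$ by $O(\varepsilon)$. When $\theta=1$ we keep $\gamma$ fixed here. For small $\varepsilon$, Lemma 10 gives
$$\|U'\|_\omega\le C\big(\|d\mathcal B[U']\|_\omega+\|d\mathcal E[U']\|_\omega+\|\chi w'\|_\omega\big) \tag{17}$$
for every $U'=(\xi',w')$ supported in $\Omega_{3\ell}$.

We now split $v$ into a vertex displacement and a remainder. Let $\widetilde{\mathcal D}$ equal $\mathcal D$ on edges in $\Omega_{4\ell}$, and $D$ elsewhere. The operator $\chi D$ has symbol $\operatorname{diag}(2g_j(z_j-1))$. It is invertible for $\|\cdot\|_\omega$ because all $\omega_j\neq0$. Hence $\chi\widetilde{\mathcal D}$ is invertible for small $\varepsilon$. Put
$$\xi=(\chi\widetilde{\mathcal D})^{-1}\chi v .$$

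Let $\varphi$ be the distance to $\Omega_\ell$, truncated at $\ell$. Conjugation by $e^{\nu\varphi}$ changes $\chi\widetilde{\mathcal D}$ by $O(\nu)$ in operator norm. For a small fixed $\nu>0$ we thus have $\|e^{\nu\varphi}\xi\|_\omega\le C\|v\|_\omega$. Set
$$\xi'=\xi\,1_{\Omega_{2\ell}},\qquad w'=\eta^{-1}(v-\mathcal D\xi').$$
The variation of $q$ induced by $U'=(\xi',w')$ is exactly $v$, so $\|v\|_\omega\le C\|U'\|_\omega$. Moreover,
$$\|\chi w'\|_\omega=\eta^{-1}\|\chi\widetilde{\mathcal D}(\xi-\xi')\|_\omega\le C\eta^{-1}e^{-\nu\ell}\|v\|_\omega .$$

Differentiating (9) gives
$$d\mathcal E[U']=\eta^{-1}Hv,\qquad d\mathcal B[U']=\eta^{-2}\mathcal D^*Hv+\eta^{-1}(d\mathcal D[\xi'])^*\mathcal E .$$
Insert these into (17) and use Lemma 9(b):
$$\|U'\|_\omega\le C\eta^{-2}\|Hv\|_\omega+C\eta^{-1}(2^{-M}+e^{-\nu\ell})\|U'\|_\omega .$$
For small $h$ the last term can be absorbed, which gives $\|v\|_\omega\le Ch^{-4}\|Hv\|_\omega$.

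Both $v$ and $Hv$ are supported in $\Omega_{2\ell}$. Removing the weights therefore costs at most a factor $Ce^{4|\omega|_1\ell}$. The claim follows for small $h$ with $C_2=4|\omega|_1+1$. ∎

We now apply the quantitative implicit function argument of [15], with a right inverse in place of an inverse. For edge fields $u$ supported in $\Omega_{2\ell}$, let
$$\Phi(u)=(F-h^2\Lambda W)(q^{\rm app}+u)\big|_{\Omega_\ell},$$
and use unweighted $\ell^2$ norms. We have three bounds.

* The transpose of $\Phi'(0)$ is the map in Lemma 11. So $\Phi'(0)$ has a right inverse $Z$ with $\|Z\|\le e^{C_2c/h}$.
* By Lemma 9(b), $\|\Phi(0)\|\le r_0:=e^{-\varepsilon/(3h)}$ for small $h$.
* The equations have finite range, and $\|u\|_\infty\le\|u\|_{\ell^2}$. So $\|\Phi''\|\le C$ on a ball of radius independent of $h$.

Choose $c$ with $2C_2c\le\varepsilon/4$. On the ball $\|f\|\le2r_0$, the map $f\mapsto f-\Phi(Zf)$ has Lipschitz constant at most $C\|Z\|^2r_0$, which tends to zero with $h$. It moves the origin by at most $r_0$. It therefore has a fixed point $f$.

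The field
$$q^h=q^{\rm app}+Zf$$
solves (1) exactly on $\Omega_\ell$, and it differs from $q^{\rm app}$ by an exponentially small amount. The whole construction is real, since the equations are real up to a constant factor. By Lemma 9(c),
$$q^h_e(m)=\tilde g(hm)(e,e)+O(\eta),\qquad\delta_t=O(\eta), \tag{18}$$
uniformly for $hm\in(-c,c)^4$.

## 7. Proofs of Theorems 1 and 2

**Theorem 1.** Here $\eta=h^2$ and $\tilde g=y^*g$. Since $y=x+O(|x|^2)$, the map $y$ is an analytic diffeomorphism on $(-c,c)^4$ for small $c$. In the chart it defines, (18) is the assertion. ∎

**Theorem 2.** Here $\eta=h$, and we take $g=\tilde g$. In view of (18), it remains to compute the curvature at the origin.

By (16), $g$ equals the flat metric $y^*G$, plus the quadratic part of $\gamma_1$, plus $O(|x|^3)$. Hence $\operatorname{Ein}(g)(0)=\operatorname{Ein}'(\gamma_1)$.

The edge component $r_1$ of $Y_1$ is the coefficient of $h$ in $h^{-1}F(\iota G+ha_*)$. Thus $r_1=\frac12F''[a_*,a_*]$. The symmetry of the third derivatives of the action per cell, together with (6), gives
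$$\langle\Pi r_1,B\rangle=\tfrac12\,\partial_BQ_{G'}(a_*)\big|_{G'=G}=\frac1{4J}\sum_{1\le i<j\le4}B_{ij}$$
for every symmetric matrix $B$.

The polynomials $\xi_1$, $a_1$ and $\gamma_1$ have degrees at most $2$, $1$ and $2$. By (15) and Lemma 4(b), the $\Pi\mathcal E$ component of $PU_1=-Y_1$ reads
$$\frac J2\langle\operatorname{Ein}'(\gamma_1),B\rangle=\frac1{4J}\sum_{i<j}B_{ij}.$$
So the Einstein tensor at the origin has diagonal entries zero and off-diagonal entries $1/(4J^2)=1/(4\det G)$. Since $G$ is diagonal, this tensor is trace-free, and it therefore equals the Ricci tensor. ∎
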